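\documentclass[preprint,3p,times]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\lam}{\lambda}
\newcommand{\lra}{\longrightarrow}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{Shearer's inequality on lattices without diamonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite lattice is normal if Shearer's inequality holds for all its polymatroids and all fractional covers of its coatoms. Normal lattices describe the functional dependencies under which the fractional edge cover bound for join queries remains valid and tight. Abo Khamis, Ngo and Suciu conjectured that a lattice is normal exactly when no diamond sublattice contains its top element. It is shown that this condition is equivalent to normality for queries with three relations, and that it is insufficient for four: there is a non-normal lattice of 20 elements with no diamond sublattice at all. Moreover, no finite list of forbidden sublattices characterizes normality. For each $k$, a lattice with $n$ coatoms can be normal for all queries with $k$ relations and still violate Shearer's inequality by a factor of order $\log n$, which is the largest order possible in any lattice.
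\end{abstract}

\end{frontmatter}

\section{Introduction}

The purpose of this paper is to settle a conjecture of Abo Khamis, Ngo and Suciu \cite{AKNS} on the finite lattices that satisfy Shearer's inequality, which are the lattices of functional dependencies to which the size bound of Atserias, Grohe and Marx \cite{AGM} for join queries extends. We begin with the Boolean lattice, which corresponds to having no dependencies.

A \emph{polymatroid} on a finite lattice $L$ is a monotone map $h:L\lra\bbR$ with $h(0)=0$ and
$$h(x\vee y)+h(x\wedge y)\leq h(x)+h(y)$$
for all $x,y\in L$. The joint entropies of a finite family of random variables form a polymatroid on a powerset, and Shearer's inequality holds in this generality:

\begin{thm} \label{Shearer} (See \cite{CGFS,Radhakrishnan}.)
Let $h$ be a polymatroid on the powerset of a finite set $C$, and let $\lam(X)\geq 0$ $(X\subseteq C)$ be weights such that the sets containing any given $c\in C$ have total weight at least $1$. Then $h(C)\leq\sum_X\lam(X)h(X)$.
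\end{thm}

In an arbitrary finite lattice the coatoms take the place of the points of $C$. A \emph{cover} of $L$ is a map $\lam:L\lra[0,\infty)$ with
\begin{equation} \label{cover_def}
\sum_{x\not\leq c}\lam(x)\geq 1\quad\text{for every coatom }c,
\end{equation}
and its \emph{inputs} are the elements of positive weight. The lattice is \emph{normal} if
\begin{equation} \label{Shearer_lattice}
h(1)\leq\pair{\lam}{h}:=\sum_{x\in L}\lam(x)h(x)
\end{equation}
for all covers $\lam$ and all polymatroids $h$.

This notion comes from database theory. The sets of attributes closed under a system of functional dependencies form a lattice $L$, and the relations in a join query give elements of $L$. Gottlob, Lee, Valiant and Valiant \cite{GLVV} bounded the logarithm of the output size by the largest value $h(1)$ of a polymatroid that respects the sizes of the relations. In \cite[Section 4]{AKNS} it is shown that normality, in the form \eqref{Shearer_lattice}, is the condition for this bound to be a fractional edge cover number and to be attained by so-called quasi-product databases. The same paper shows that distributive lattices and the pentagon are normal, and exhibits one obstruction. Let a \emph{diamond} in $L$ be a sublattice isomorphic to $M_3$, the five-element lattice with three atoms, and say that it is \emph{at the top} if it contains $1$. A lattice with a diamond at the top is not normal, and the converse was proposed:

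\begin{conj} \label{AKNS_conj} (See \cite[Section 1.2]{AKNS}.)
A finite lattice with no diamond at the top is normal.
\end{conj}

Normal polymatroids have since been used for size bounds under degree constraints \cite{Suciu} and for width parameters of graphs \cite{LMS}, but we know of no previous answer to this conjecture.

Call $L$ \emph{$k$-normal} if \eqref{Shearer_lattice} holds for all polymatroids and all covers with at most $k$ inputs; that is, for queries with at most $k$ relations. Our first result identifies what the hypothesis of Conjecture \ref{AKNS_conj} does imply:

\begin{thm} \label{main_three}
A finite lattice is $3$-normal if, and only if, it has no diamond at the top.
\end{thm}

With a fourth input the conjecture fails, even if diamonds are excluded everywhere:

\begin{thm} \label{main_four}
There is a lattice with $20$ elements that contains no diamond and is not $4$-normal.
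\end{thm}

One may hope to repair the conjecture by adding further obstructions, or to keep it up to a constant factor. To discuss the latter, define the \emph{gap} $\gamma(L)$ as the supremum of $h(1)/\pair{\lam}{h}$ over all covers $\lam$ and nonzero polymatroids $h$, so that $L$ is normal exactly when $\gamma(L)=1$. It is known, by an example based on threshold secret sharing, that the gap is unbounded for general dependencies \cite{GLVV,VV}. The lattices of threshold schemes have diamonds at the top, so that example leaves the question open. Our third result rules out both repairs:

\begin{thm} \label{main_gap}
Every lattice $L$ with $n$ coatoms satisfies $\gamma(L)\leq 1+\ln n$. For every $k\geq 1$ there are $k$-normal lattices $L$, with an arbitrarily large number $n$ of coatoms, such that
$$\gamma(L)>2^{-k-2}\log_2 n.$$
Moreover, normality cannot be characterized by forbidding finitely many lattices as sublattices containing the top element.
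\end{thm}

The upper bound here is a direct consequence of the greedy algorithm for set cover, and is included to show that the lower bound has the right order.

Section \ref{Polymatroids} collects the facts on polymatroids that we need, chiefly their extension from a subset closed under meets. The remaining sections are arranged as follows:
\begin{itemize}
\item {\bf Section \ref{Three}} proves Theorem \ref{main_three} by enlarging a violating triple of elements until it generates a diamond.
\item {\bf Section \ref{Octahedron}} proves Theorem \ref{main_four}. The example is obtained by deleting two triangles from the face lattice of an octahedron.
\item {\bf Section \ref{Chains}} gives a sufficient condition for \eqref{Shearer_lattice} in terms of chains. It shows that either semidistributive law implies normality, so the absence of diamonds in Theorem \ref{main_four} cannot be strengthened to one of these laws.
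\item {\bf Section \ref{Gap}} applies this condition to two families of lattices and proves Theorem \ref{main_gap}.
\end{itemize}
The violations in Theorems \ref{main_four} and \ref{main_gap} are realized by actual tables (Remarks \ref{table_octahedron} and \ref{table_polynomials}).

\section{Polymatroids on finite lattices} \label{Polymatroids}

All lattices below are finite and have at least two elements, and $[n]$ stands for $\{1,\dots,n\}$. We refer to \cite{DP} for basic lattice theory.

A polymatroid is non-negative, hence \emph{subadditive}: $h(x\vee y)\leq h(x)+h(y)$. A family of elements has join $1$ exactly when no coatom lies above all of them. In particular, the inputs of a cover have join $1$, and so $\pair{\lam}{h}>0$ for every cover $\lam$ and every nonzero polymatroid $h$.

Let $K\subseteq L$ be closed under meets, with $1\in K$ and $|K|\geq 2$. Then $K$ is a lattice, whose join we denote by $\vee_K$, and the inclusion $K\lra L$ has a left adjoint
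$$r:L\lra K,\quad r(x)=\bigwedge\{y\in K\mid x\leq y\}.$$
The following observation is standard, and supplies all the polymatroids in our examples.

\begin{prop} \label{extension}
If $h$ is a polymatroid on $K$, then $hr$ is a polymatroid on $L$ that extends $h$.
\end{prop}

\begin{proof}
The map $r$ is monotone, fixes $K$ pointwise, and sends $0$ to the least element of $K$. For $x,y\in L$,
\begin{align*}
hr(x\vee y)+hr(x\wedge y)&=h(rx\vee_K ry)+hr(x\wedge y)&&(r\text{ preserves joins})\\
&\leq h(rx\vee_K ry)+h(rx\wedge ry)&&(r\text{ and }h\text{ are monotone})\\
&\leq hr(x)+hr(y).&&\qedhere
\end{align*}
\end{proof}

\begin{cor} \label{rank_two}
Let $\lam$ be a cover of $L$ with inputs $x_1,\dots,x_m$, where $m\geq 2$. Suppose that, for some $u\in L$, one has $u<x_i<1$ for all $i$ and $x_i\wedge x_j=u$ for all $i\neq j$. If $\sum_i\lam(x_i)<2$, then $L$ is not $m$-normal.
\end{cor}

\begin{proof}
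The set $K=\{u,x_1,\dots,x_m,1\}$ is closed under meets, and $h(u)=0$, $h(x_i)=1$, $h(1)=2$ defines a polymatroid on it. Its extension to $L$ satisfies $\pair{\lam}{hr}=\sum_i\lam(x_i)<2=hr(1)$.
\end{proof}

\begin{prop} \label{sublattice}
If $L$ is $k$-normal, then so is every sublattice $K$ of $L$ with $1\in K$.
\end{prop}

\begin{proof}
By Proposition \ref{extension} it is enough to see that a cover $\lam$ of $K$, extended by zero, is a cover of $L$. Let $c$ be a coatom of $L$. The elements of $K$ below $c$, if there are any, have a join that lies in $K$ and below $c$. So in either case some coatom $c'$ of $K$ lies above all of them. For $x\in K$ the relation $x\not\leq c'$ then implies $x\not\leq c$, and \eqref{cover_def} for $c$ follows from \eqref{cover_def} for $c'$.
\end{proof}

We also use the analysis of the greedy algorithm for weighted set cover.

\begin{thm} \label{greedy} (See \cite{Chvatal}.)
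Let subsets $X_1,\dots,X_m$ of an $n$-element set have costs $s_i\geq 0$, and let $\lam_i\geq 0$ be weights with $\sum_{i:\,c\in X_i}\lam_i\geq 1$ for every point $c$. Then some subfamily covers all the points and has total cost at most $(1+\ln n)\sum_i\lam_is_i$.
\end{thm}

\begin{cor} \label{upper}
If $L$ has $n$ coatoms, then $\gamma(L)\leq 1+\ln n$.
\end{cor}

\begin{proof}
Given $\lam$ and $h$, attach to $x\in L$ the set of coatoms not above $x$, with cost $h(x)$ and weight $\lam(x)$. Theorem \ref{greedy} gives a set of elements with join $1$ and total cost at most $(1+\ln n)\pair{\lam}{h}$. By subadditivity this cost is at least $h(1)$.
\end{proof}

\section{Diamonds and covers with three inputs} \label{Three}

The essential cover with three inputs is the one with weights $(\frac12,\frac12,\frac12)$, which is treated in the next lemma. The replacement of $z$ by $z\vee(x\wedge y)$ in its proof is the familiar balancing step for triples in a lattice \cite{GW}. The point is that a suitable expression in $h$ does not increase under this step.

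\begin{lem} \label{triangle}
Let $L$ have no diamond at the top, and let $h$ be a polymatroid on $L$. If $x\vee y=y\vee z=z\vee x=1$, then
$$D(x,y,z):=h(x)+h(y)+h(z)-h(x\wedge y\wedge z)\geq 2h(1).$$
\end{lem}

\begin{proof}
Suppose not. Among the triples with pairwise joins $1$ and $D<2h(1)$, choose $(x,y,z)$ maximal in the componentwise order.

First, $x\wedge y\leq z$. Indeed, put $z'=z\vee(x\wedge y)$. The triple $(x,y,z')$ has pairwise joins $1$, and
\begin{align*}
D(x,y,z')&=h(x)+h(y)+h(z\vee(x\wedge y))-h(x\wedge y)&&(x\wedge y\leq z')\\
&\leq h(x)+h(y)+h(z)-h(x\wedge y\wedge z)&&(\text{submodularity for }z\text{ and }x\wedge y)\\
&=D(x,y,z).
\end{align*}
Maximality gives $z'=z$. By symmetry, the three pairwise meets are all equal to $u=x\wedge y\wedge z$.

Second, none of $x,y,z$ equals $1$. If $z=1$, say, then $x=x\wedge z=u$ and $y=y\wedge z=u$, whence $u=x\vee y=1$ and $D(x,y,z)=2h(1)$.

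Finally, none of them equals $u$, since $x=u$ would give $y=x\vee y=1$. Thus $\{u,x,y,z,1\}$ is a diamond at the top, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_three}]
{\bf Necessity.} This is the obstruction found in \cite{AKNS}. If $\{u,x,y,z,1\}$ is a diamond, then no coatom lies above two of $x,y,z$. Giving each of them weight $\frac12$ defines a cover of total weight $\frac32$, and Corollary \ref{rank_two} applies.

{\bf Sufficiency.} Fix a polymatroid $h$ and elements $x_1,x_2,x_3$ that include the inputs of a given cover. Consider the polyhedron of all $(\lam_1,\lam_2,\lam_3)\geq 0$ such that $\sum_{i:\,x_i\not\leq c}\lam_i\geq 1$ for every coatom $c$. Since $h\geq 0$, the function $\sum_i\lam_ih(x_i)$ attains its minimum on this polyhedron at a vertex $\lam$. It suffices to show that this minimum is at least $h(1)$.

The vertex solves a nonsingular system of three equations whose coefficients and right-hand sides lie in $\{0,1\}$. Such a system has determinant $\pm1$ unless its rows are $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$. Indeed, in every other case there is a row with a single nonzero entry, possibly after subtracting another row from $(1,1,1)$, and one may expand along it. So either $\lam$ is integral, or $\lam=(\frac12,\frac12,\frac12)$.

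If $\lam$ is integral, the elements $x_i$ with $\lam_i\geq 1$ have join $1$, and subadditivity gives the inequality. In the other case no coatom lies above two of the $x_i$. Their pairwise joins are then $1$, and Lemma \ref{triangle} gives $h(x_1)+h(x_2)+h(x_3)\geq 2h(1)$.
\end{proof}

\section{A non-normal lattice without diamonds} \label{Octahedron}

\subsection{The lattice}

Let $V=\{a_1,a_2,a_3,b_1,b_2,b_3\}$ be the vertex set of an octahedron in which $a_i$ and $b_i$ are antipodal, and write $\bar v$ for the antipode of $v$. A \emph{face} is a subset of $V$ containing no antipodal pair. Besides $\varnothing$ there are $6$ vertices, $12$ edges and $8$ triangles, and each edge lies in exactly two triangles.

Delete the triangles
$$\{a_1,a_2,a_3\}\quad\text{and}\quad\{b_1,b_2,a_3\}$$
together with their six edges. Let $O$ consist of the remaining faces and the set $V$, ordered by inclusion, so that $|O|=1+6+6+6+1=20$. In the picture the deleted triangles are shaded, the deleted edges are dashed, and the outer region is the triangle $\{b_1,b_2,b_3\}$.

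\begin{center}
\begin{tikzpicture}
\coordinate (b3) at (90:2.6); \coordinate (b1) at (210:2.6); \coordinate (b2) at (330:2.6);
\coordinate (a3) at (270:0.7); \coordinate (a1) at (30:0.7); \coordinate (a2) at (150:0.7);
\fill[gray!25] (a1)--(a2)--(a3)--cycle;
\fill[gray!25] (b1)--(b2)--(a3)--cycle;
\draw[dashed] (a1)--(a2)--(a3)--cycle;
\draw[dashed] (b1)--(b2)--(a3)--cycle;
\draw[thick] (a1)--(b2)--(b3)--cycle;
\draw[thick] (a2)--(b1)--(b3)--cycle;
\foreach \v in {a1,a2,a3,b1,b2,b3} \fill (\v) circle (1.6pt);
\node[above] at (b3) {$b_3$}; \node[left] at (b1) {$b_1$}; \node[right] at (b2) {$b_2$};
\node[below] at (a3) {$a_3$}; \node[right] at (a1) {$a_1$}; \node[left] at (a2) {$a_2$};
\end{tikzpicture}
\end{center}

The following facts are read off from the definition:
\begin{enumerate}[\rm (O1)]
\item An edge belongs to $O$ exactly when both triangles containing it do.
\item Every edge of the octahedron lies in a triangle of $O$, since the deleted triangles have no common edge.
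\item Every triangle of $O$ contains an edge of $O$, since it shares at most one edge with each deleted triangle.
\item No edge of $O$ contains $a_3$.
\end{enumerate}
By (O1), $O$ is closed under intersections and is therefore a lattice. By (O2), its coatoms are its six triangles. Two elements have join $V$ exactly when no triangle of $O$ contains their union.

\begin{lem} \label{antipode}
Let $x,y\in O\setminus\{V\}$ satisfy $x\vee y=V$ and $x\setminus y=\{v\}$. Then $\bar v\in y$.
\end{lem}

\begin{proof}
Otherwise $x\cup y=y\cup\{v\}$ is a face, and $y$ has at most two points. If $y$ is an edge, then $y\cup\{v\}$ is a triangle of $O$ by (O1). If $y$ has at most one point, then $y\cup\{v\}$ lies in a triangle of $O$ by (O2). In both cases $x\vee y\neq V$.
\end{proof}

\subsection{Its sublattices and covers}

\begin{proof}[Proof of Theorem \ref{main_four}]
Suppose that $x,y,z$ are the three middle elements of a diamond in $O$, with common pairwise intersection $u$ and common pairwise join $w$.

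First, $w=V$. Otherwise $x,y,z$ are pairwise incomparable subsets of a triangle of $O$, so they are its three edges or its three vertices. The three edges have different pairwise intersections. For the three vertices $w$ is the triangle itself, whereas by (O3) two of them have an edge as their join. Both cases are impossible.

Second, each of the disjoint nonempty sets $x\setminus u$, $y\setminus u$, $z\setminus u$ has at least two points. Indeed, if $x\setminus u=\{v\}$, then $x\setminus y=x\setminus z=\{v\}$, and Lemma \ref{antipode} gives $\bar v\in y\cap z=u$. The face $x$ would then contain both $v$ and $\bar v$.

Since $V$ has six points, it follows that $u=\varnothing$ and that $x,y,z$ are three edges partitioning $V$. This contradicts (O4). Hence $O$ contains no diamond.

Finally, let $B=\{b_1,b_2,b_3\}$ and define weights by
$$\lam(\{a_1\})=\lam(\{a_2\})=\lam(\{a_3\})=\tfrac13,\qquad\lam(B)=\tfrac23.$$
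The coatom $B$ contains none of the $a_i$, so its sum in \eqref{cover_def} is $1$. Any other coatom fails to contain $B$, and misses some $a_i$ because $\{a_1,a_2,a_3\}$ was deleted. Its sum is therefore at least $\frac23+\frac13$. Thus $\lam$ is a cover. Its four inputs are pairwise disjoint and its total weight is $\frac53<2$, so $O$ is not $4$-normal by Corollary \ref{rank_two}.
\end{proof}

\begin{rem} \label{table_octahedron}
The members of $O$ are the sets of attributes closed under the dependencies $a_ib_i\to V$ $(i=1,2,3)$ and
$$a_1a_2\to b_3,\quad a_1a_3\to b_2,\quad a_2a_3\to b_1,\quad b_1b_2\to b_3,\quad b_1a_3\to a_2,\quad b_2a_3\to a_1.$$
The cover above belongs to the query $R_1(a_1),R_2(a_2),R_3(a_3),R_4(b_1,b_2,b_3)$. For relations of size $N$, inequality \eqref{Shearer_lattice} would limit its output to $N^{5/3}$ rows. But for an odd prime $N$ the table
$$\{(a_1,a_2,a_3,b_1,b_2,b_3)=(s,\ t,\ s+t,\ s-t,\ s-t,\ s-t)\mid s,t\in\bbF_N\}$$
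satisfies all the dependencies, has $N^2$ rows, and projects onto $N$ rows in each of the four relations.
\end{rem}

\section{Normality in terms of chains} \label{Chains}

We now turn to a way of proving \eqref{Shearer_lattice}. The next lemma is a version of the chain rule argument for Theorem \ref{Shearer} \cite{Radhakrishnan}, and is close to the chain bound of \cite{AKNS}. It will matter that the chain may depend on the inputs.

\begin{lem} \label{chain}
Let $\lam$ be a cover of $L$. Suppose that there are a chain $0=w_0\leq w_1\leq\dots\leq w_t=1$ and coatoms $c_1,\dots,c_t$ such that
\begin{equation} \label{chain_condition}
x\not\leq c_j\quad\Longrightarrow\quad w_j\leq x\vee w_{j-1}
\end{equation}
for all inputs $x$ and all $j\in[t]$. Then $h(1)\leq\pair{\lam}{h}$ for every polymatroid $h$.
\end{lem}

\begin{proof}
For an input $x$ put $d_j=h(x\vee w_j)-h(w_j)$, so that $d_0=h(x)$ and $d_t=0$. Submodularity for $x\vee w_{j-1}$ and $w_j$ gives
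$$d_{j-1}-d_j\geq h((x\vee w_{j-1})\wedge w_j)-h(w_{j-1})\geq 0.$$
When $x\not\leq c_j$, the middle expression equals $h(w_j)-h(w_{j-1})$ by \eqref{chain_condition}. Summing over $j$,
$$h(x)\geq\sum_{j:\ x\not\leq c_j}\big(h(w_j)-h(w_{j-1})\big).$$
Consequently,
\begin{align*}
\pair{\lam}{h}&\geq\sum_{j=1}^t\big(h(w_j)-h(w_{j-1})\big)\sum_{x\not\leq c_j}\lam(x)\\
&\geq\sum_{j=1}^t\big(h(w_j)-h(w_{j-1})\big)&&(\text{Condition \eqref{cover_def}})\\
&=h(1).&&\qedhere
\end{align*}
\end{proof}

Recall that a lattice is \emph{meet-semidistributive} if $a\wedge x=a\wedge y$ implies $a\wedge x=a\wedge(x\vee y)$, and \emph{join-semidistributive} if the dual implication holds. Each of these laws excludes diamonds. In contrast with Theorem \ref{main_four}, each also implies normality:

\begin{prop} \label{semidistributive}
Every meet-semidistributive lattice and every join-semidistributive lattice is normal.
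\end{prop}

\begin{proof}
By Lemma \ref{chain} it suffices to find, for each $w<1$, an element $w'>w$ and a coatom $c$ such that $w'\leq x\vee w$ for all $x\not\leq c$.

In the meet-semidistributive case, let $w'$ be minimal among the elements greater than $w$. The set $S=\{y\mid y\wedge w'=w\}$ is closed under joins, contains $w$ and does not contain $1$. So it lies below a coatom $c$. If $x\not\leq c$, then $x\vee w\notin S$, and hence $(x\vee w)\wedge w'=w'$.

In the join-semidistributive case, take any coatom $c\geq w$. The set $\{x\mid x\not\leq c\}=\{x\mid x\vee c=1\}$ is closed under meets, and so has a least element $e$. Put $w'=w\vee e$.
\end{proof}

For the next application, let $C$ be a finite set. A \emph{union lattice on $C$} is a family of subsets of $C$ that is closed under unions and contains $\varnothing$, $C$ and all the sets $C\setminus\{c\}$. Ordered by inclusion, it is a lattice in which joins are unions, and the meet of $X$ and $Y$ is the largest member contained in $X\cap Y$. Its coatoms are the sets $C\setminus\{c\}$. Its covers are therefore the weightings of its members that satisfy the hypothesis of Theorem \ref{Shearer}.

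\begin{prop} \label{partition}
Let $L$ be a union lattice on $C$. Suppose that every partition of $C$ into at most $2^k$ blocks has a block all of whose supersets belong to $L$. Then $L$ is $k$-normal.
\end{prop}

\begin{proof}
Given a cover with at most $k$ inputs, put two points of $C$ in the same block when they lie in the same inputs. Enumerate the blocks as $B_1,\dots,B_t$, where $t\leq 2^k$, so that all supersets of $B_1$ belong to $L$. Then the sets $w_j=B_1\cup\dots\cup B_j$ $(0\leq j\leq t)$ form a chain in $L$. Let $c_j$ be the complement of a point of $B_j$. An input that is not contained in $c_j$ contains that point, and hence all of $B_j$. So \eqref{chain_condition} holds, and Lemma \ref{chain} applies.
\end{proof}

\section{Forbidden sublattices and the size of the gap} \label{Gap}

\subsection{Boolean lattices with their atoms removed}

For $n\geq 3$, let
$$T_n=\{X\subseteq[n]\mid |X|\neq 1\}.$$
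This is a union lattice on $[n]$, and $T_3\cong M_3$.

\begin{prop} \label{Tn}
The lattice $T_n$ is not $n$-normal, but it is $k$-normal whenever $2^k<n$.
\end{prop}

\begin{proof}
Give weight $\frac{1}{n-1}$ to each of the sets $\{i,n\}$ with $i<n$, and weight $\frac{n-2}{n-1}$ to the set $[n-1]$. Every point receives weight exactly $1$, and the total weight is $2-\frac1{n-1}$. Any two of these $n$ sets intersect in a single point, so their meet in $T_n$ is $\varnothing$. The first assertion now follows from Corollary \ref{rank_two}.

If $2^k<n$, then a partition of $[n]$ into at most $2^k$ blocks has a block with at least two points. The second assertion thus follows from Proposition \ref{partition}.
\end{proof}

\begin{cor} \label{no_finite_list}
There is no finite set $\CF$ of lattices such that a lattice is normal if, and only if, none of its sublattices containing $1$ is isomorphic to a member of $\CF$.
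\end{cor}

\begin{proof}
Suppose that $\CF$ is such a set. No member of $\CF$ is normal, since each is a sublattice of itself. Let $k\geq 1$ bound the sizes of the members, and take $n>2^k$. As $T_n$ is not normal, it has a sublattice $K$ that contains $1$ and is isomorphic to a member of $\CF$. By Propositions \ref{Tn} and \ref{sublattice}, $K$ is $k$-normal. Since $K$ has at most $k$ elements, it is normal, a contradiction.
\end{proof}

\begin{exmp} \label{T4}
For $n\geq 4$ the lattice $T_n$ has no diamond at the top. Indeed, the middle elements $X,Y,Z$ of such a diamond would have nonempty, pairwise disjoint complements. The set $X\cap Y$ contains $[n]\setminus Z$, whereas $X\wedge Y\subseteq Z$. So $X\cap Y$ is not a member of $T_n$. It is therefore a single point, and equals $[n]\setminus Z$. By symmetry the three complements are singletons that partition $[n]$, and $n=3$.

In particular, the $12$-element lattice $T_4$ already refutes Conjecture \ref{AKNS_conj}, although it has a diamond below each coatom. This lattice occurs in \cite{AKNS} as an example concerning the chain bound, with its four coatoms as inputs. The violation above uses one coatom and three atoms instead.
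\end{exmp}

\subsection{Lattices with a logarithmic gap}

Fix integers $k\geq 1$ and $\rho\geq 2$, and put $R=2^k(\rho-1)$. Let $C$ be the set of all $R$-element subsets of $[2R]$. Call $T\subseteq[2R]$ \emph{small} if $|T|<\rho$, and for a small $T$ define
$$A_T=\{c\in C\mid T\not\subseteq c\}.$$
Since $\rho-1<R<2R$, a small set lies in at least two members of $C$, and it lies in a member that avoids any prescribed point outside it. Hence
\begin{equation} \label{AT}
|C\setminus A_T|\geq 2\qquad\text{and}\qquad A_T\subseteq A_{T'}\iff T\subseteq T'
\end{equation}
for all small $T,T'$.

The sets $A_T$ and $C$ form a copy of the lattice of flats of a uniform matroid. We enlarge it by every subset of $C$ whose presence does not alter its meets. Precisely, for $X\subseteq C$ write
$$\CT(X)=\{T\mid T\text{ is small and }X\subseteq A_T\},$$
and let
$$L_{k,\rho}=\{X\subseteq C\mid T\cap T'\in\CT(X)\text{ for all }T,T'\in\CT(X)\}.$$
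Note that every $X$ with $\CT(X)=\varnothing$ is a member.

\begin{thm} \label{gap_construction}
The family $L_{k,\rho}$ is a $k$-normal lattice with $\binom{2R}{R}$ coatoms, and $\gamma(L_{k,\rho})\geq\rho/2$.
\end{thm}

\begin{proof}
First, $L=L_{k,\rho}$ is a union lattice on $C$. It is closed under unions because $\CT(X\cup Y)=\CT(X)\cap\CT(Y)$. It contains $\varnothing$, for which $\CT$ consists of all small sets. It also contains $C$ and each $C\setminus\{c\}$, for which $\CT$ is empty by \eqref{AT}. In particular, it has $|C|=\binom{2R}{R}$ coatoms.

Second, $L$ is $k$-normal. Let $B_1,\dots,B_t$ be a partition of $C$ with $t\leq 2^k$, and suppose that each $B_j$ is contained in some $A_{T_j}$. Since
$$|T_1\cup\dots\cup T_t|\leq 2^k(\rho-1)=R,$$
some $c\in C$ contains all the $T_j$. This $c$ lies in no $A_{T_j}$, hence in no block, which is absurd. So some block $B$ has $\CT(B)=\varnothing$. The same is then true of all its supersets, which therefore belong to $L$, and Proposition \ref{partition} applies.

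Third, the set
$$K=\{A_T\mid T\text{ is small}\}\cup\{C\}$$
is contained in $L$ and closed under its meets. Indeed, by \eqref{AT} the family $\CT(A_T)$ consists of the small supersets of $T$, so $A_T\in L$. If $X\in L$ is contained in both $A_T$ and $A_{T'}$, then $X\subseteq A_{T\cap T'}$ by the definition of $L$. Thus $A_T\wedge A_{T'}=A_{T\cap T'}$.

Finally, define $h(A_T)=|T|$ and $h(C)=\rho$. The join of $A_T$ and $A_{T'}$ in $K$ is $A_{T\cup T'}$ if $T\cup T'$ is small, and is $C$ otherwise. Since
$$\min\{|T\cup T'|,\rho\}+|T\cap T'|\leq|T|+|T'|,$$
$h$ is a polymatroid on $K$. Extend it to $L$ by Proposition \ref{extension}. Each $c\in C$ lies in exactly $R$ of the $2R$ sets $A_{\{i\}}$, so giving each of these sets weight $1/R$ defines a cover $\lam$ of $L$. We obtain $\pair{\lam}{hr}=2$ and $hr(C)=\rho$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_gap}]
The first assertion is Corollary \ref{upper}, and the last is Corollary \ref{no_finite_list}. The number $n=\binom{2R}{R}$ of coatoms of $L_{k,\rho}$ tends to infinity with $\rho$ and satisfies
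$$\log_2n<2R=2^{k+1}(\rho-1).$$
Theorem \ref{gap_construction} therefore gives $\gamma(L_{k,\rho})\geq\rho/2>2^{-k-2}\log_2n$.
\end{proof}

\begin{rem} \label{table_polynomials}
The polymatroid just used is realized by the threshold scheme that also underlies the example in \cite{GLVV,VV}. Take a prime $N>2R$, and form a table with one row for each polynomial $f$ over $\bbF_N$ of degree less than $\rho$ and one column for each $X\in L_{k,\rho}$. The entry is $(f(i))_{i\in T}$ if $r(X)=A_T$, and is $f$ itself if $r(X)=C$. Since $r$ preserves joins and $\rho$ values determine $f$, the pair of columns $X,Y$ and the column $X\cup Y$ determine each other. So the table satisfies the dependencies of the lattice. It has $N^\rho$ rows, while each input column $A_{\{i\}}$ takes $N$ values, for which \eqref{Shearer_lattice} would allow only $N^2$ rows.
\end{rem}

\section{Concluding remarks}

The diagram below summarizes how normality is related to the other conditions considered in this paper. Solid arrows are implications, and the crossed arrow is the failure established in Theorem \ref{main_four}. Conjecture \ref{AKNS_conj} asserted that the bottom row collapses to a single condition. By Proposition \ref{Tn} it contains infinitely many distinct ones.

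\begin{center}
\begin{tikzpicture}[box/.style={rectangle,draw,inner sep=5pt,align=center}]
\node[box] (sd) at (0,2) {meet- or join-\\semidistributive};
\node[box] (nd) at (7.4,2) {no diamond};
\node[box] (nt) at (11,2) {no diamond\\at the top};
\node[box] (n) at (0,0) {normal};
\node[box] (k) at (3.7,0) {$k$-normal $(k\geq 5)$};
\node[box] (f) at (7.4,0) {$4$-normal};
\node[box] (t) at (11,0) {$3$-normal};
\draw[->] (sd)--(nd);
\draw[->] (nd)--(nt);
\draw[->] (sd)--node[right]{\footnotesize Proposition \ref{semidistributive}}(n);
\draw[->] (n)--(k);
\draw[->] (k)--(f);
\draw[->] (f)--(t);
\draw[<->] (nt)--node[right]{\footnotesize Theorem \ref{main_three}}(t);
\draw[->,dashed] (nd)--node{$\times$}node[right=4pt]{\footnotesize Theorem \ref{main_four}}(f);
\end{tikzpicture}
\end{center}

Two questions are left open. For $k\geq 3$ the lattices $L_{k,\rho}$ have no diamond at the top, but we have not excluded diamonds lower down, and we do not know whether the gap is bounded on lattices with no diamond at all. Also, $k$-normality is strictly weaker than $(k+1)$-normality for $k=3$ and for infinitely many other $k$, and we have not decided whether this is so for every $k\geq 4$.

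\end{document}
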